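\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Ent}{Ent}

\title{The critical threshold of the vectorial Deffuant model\\ on well-connected networks equals two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vectorial Deffuant model, individuals hold binary opinions on $F$ issues and imitate only those neighbors who disagree with them on at most $\theta$ issues. On the line, consensus requires a threshold of order $F$, and the original simulations suggested the same for well-mixed populations. We prove that on large well-connected networks the critical threshold is two, whatever the number of issues. If $\theta\ge2$, then on every graph with maximal degree $\Delta$ and conductance $\Phi$, all but a fraction $\Delta^{-c}$ of the population ends up in complete agreement, except with probability $O(\Phi^{-1}\Delta^{-c})$. The estimate is uniform in the size of the graph, so it applies to sparse expanders. On the complete graph the consensus is unanimous with high probability. If $\theta=1$, the population remains divided on every graph. The same results hold for the Axelrod model, where three features produce a monoculture for any fixed number of states and two features do not. Finally, we show that for thresholds below $F/2$ the consensus only appears in exponentially large populations.
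\end{abstract}

\section{Introduction}

The voter model \cite{HL} describes a population, placed on the vertices of a graph, whose members repeatedly adopt the opinion of a neighbor. On a finite connected graph it always ends in a consensus. Axelrod \cite{Ax} and Deffuant, Neau, Amblard and Weisbuch \cite{DNAW} proposed to explain lasting disagreement by adding homophily: individuals have opinions about several issues, and stop listening to neighbors who differ from them too much. The basic question about these models is how much tolerance is needed for a consensus, and how the answer depends on the network. This paper answers it exactly for networks that have large degree and no narrow bottleneck.

\medskip
\noindent{\bf Model description} --
Let $G=(V,E)$ be a connected graph with $N\ge2$ vertices and maximal degree $\Delta$. Its conductance is
$$\Phi:=\min_{0<\card S\le N/2}\ \frac{\card\{\hbox{edges between $S$ and $V\setminus S$}\}}{\Delta\,\card S}\ \in\ (0,1].$$
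The state at time $t$ is a function $\eta_t:V\to\Gamma:=\{0,\ldots,q-1\}^F$, where $F,q\ge2$. The elements of $\Gamma$ are called profiles, their coordinates are indexed by issues, and $H$ denotes the Hamming distance. Unless stated otherwise, the initial profiles are independent and uniform on $\Gamma$.

The following dynamics covers several models at once. Suppose that two neighbors $x,y$ disagree on exactly $j$ issues. For each pair $(I,I')$ of disjoint sets of such issues, not both empty,
\begin{equation}\label{eq:rule}
\hbox{$x$ copies $y$ on $I$ and $y$ copies $x$ on $I'$ at rate}\quad \Delta^{-1}\,\gamma(j;\card I,\card I').
\end{equation}
Here the {\bf rule} $\gamma$ is any nonnegative function with $\gamma(j;k,l)=\gamma(j;l,k)$. In the three examples below, the values that are not specified are zero.
\begin{itemize}
\item The vectorial Deffuant model as formulated by Lanchier and Scarlatos \cite{LS14} has $q=2$ and $\gamma(j;1,0)=\gamma(j;0,1)=1/j$ for $j\le\theta$. On regular graphs this is exactly their generator.
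\item In the original version \cite{DNAW,WDAN}, each disagreement is resolved with probability $\mu\in(0,1]$ in favor of a random member of the pair. Thus $q=2$ and $\gamma(j;k,l)=(\mu/2)^{k+l}(1-\mu)^{j-k-l}$ for $j\le\theta$.
\item The Axelrod model has $\gamma(j;1,0)=\gamma(j;0,1)=(1-j/F)/j$.
\end{itemize}
The total rate at which $x$ copies $y$ on a given set of $k\ge1$ issues, and on no other, is $r(j,k)/\Delta$, where
$$r(j,k):=\sum_l\binom{j-k}{l}\gamma(j;k,l).$$
We call the rule {\bf recombining} if $r(1,1)>0$ and $r(2,1)>0$. Both versions of the Deffuant model are recombining if and only if $\theta\ge2$, and the Axelrod model if and only if $F\ge3$.

The process is absorbed after a finite time. We write $p_t(u)$ for the fraction of individuals with profile $u$, and $M:=\max_u p_\infty(u)$ for the final share of the most common profile.

\medskip
\noindent{\bf Main results} --
From simulations on the complete graph, Weisbuch, Deffuant, Amblard and Nadal \cite[Section 6.2]{WDAN} concluded that the population size only affects the time to equilibrium, and that the critical threshold appears to be proportional to $F$. On $\Z$ it is indeed of order $F$: Lanchier and Scarlatos \cite{LS14} proved clustering for $F=\theta+1$ and coexistence for $F\ge4\theta-1$, and a transition near $F/2$ was predicted in \cite{AS}. For the Axelrod model, simulations on the square lattice show a transition from monoculture to fragmentation as $q$ grows \cite{CMV}. On $\Z$ that model clusters when $q=2$ and fixates when $q$ is large compared with $F$ \cite{L12,LS13,LSw}.

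Much less is known on general graphs. The bounds of \cite{HaL} on the probability of consensus concern related processes with large thresholds. The absorbing states of the Axelrod model are classified in \cite{Bo}, and the complete graph is analyzed in \cite{BGHK} for rules under which only entire profiles are copied. These works do not say which absorbing state a recombining rule selects. Our main result is that, on a well-connected graph, it selects a nearly unanimous one.

\begin{theorem}\label{th:main}
Assume that the rule is recombining. There exist $C,c>0$, depending only on $F$, $q$ and the rule, such that on every finite connected graph
$$\PP\,(M\ge1-\Delta^{-c})\ \ge\ 1-C\,\Phi^{-1}\Delta^{-c}.$$
\end{theorem}

In particular, $M\to1$ in probability along any sequence of graphs with $\Phi\Delta^c\to\infty$. This includes complete graphs and networks made of communities with few links between them. It also includes tori of side $L$ in any fixed dimension with interaction range $R\ge L^{1-c'}$ for a small $c'>0$, because their conductance is at least of order $(R/L)^2$.

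The bound does not involve $N$, so it also applies to graphs of bounded degree. For fixed large $\Delta$, a random $\Delta$-regular graph has $\Phi\ge1/4$ with probability tending to one \cite{Bol}. On such graphs, the Deffuant model with $\theta=2$ and the Axelrod model with $F=3$ are therefore in an ordered phase as $N\to\infty$.

The mechanism is as follows. Imitation is irreversible, but its mean effect on a pair of neighbors is that of an exchange of opinions. An exchange preserves the distance between the two profiles, so the threshold never prevents it from being undone. The averaged dynamics thus increases entropy and, if the rule is recombining, makes the issues independent of one another. A population in which the issues are independent cannot be split into incompatible camps, and the issues are then settled by chance as in the voter model.

Entropy increase for reversible quadratic systems is classical \cite{RSW,CS}. So is the separation between fast recombination and slow random drift in well-mixed populations \cite{EN}. The closest work in that direction is \cite{EL}, where the preference for similar partners is weak and no pair is forbidden to interact. Two difficulties remain in our setting. First, mean-field approximations on graphs, such as \cite{KR}, apply on bounded time intervals, while here the absorption time is unbounded and the approximation error does not vanish as $N\to\infty$. We construct an approximation that fails with very small probability, and restart it on overlapping time windows. Second, the force that restores independence degenerates as opinions become rare, which is precisely when the population could split. We handle this with a hierarchy of scales, discarding rare opinions one at a time.

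On the complete graph, not even one dissenter is left.

\begin{theorem}\label{th:complete}
Assume that the rule is recombining and that $G$ is complete. Let $\tau_N\le\infty$ be the first time at which all individuals have the same profile. Then
$$\lim_{B\to\infty}\ \liminf_{N\to\infty}\ \PP\,(\tau_N\le BN)=1.$$
\end{theorem}

The recombination hypothesis cannot be dropped. Say that the rule has threshold $\theta$ if $\gamma(j;\cdot,\cdot)=0$ for all $j>\theta$, and let $\kappa$ be the probability that two independent uniform profiles are at distance at most $\theta$. The next statement is elementary. On the complete graph, the underlying computation on pairs of compatible individuals appears in \cite{BGHK}, where it is traced back to \"Ozt\"urk.

\begin{theorem}\label{th:one}
Assume that the rule has threshold one, so that $\kappa=(1+F(q-1))\,q^{-F}\le3/4$. Then, on every finite graph,
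$$\E M^2\ \le\ \E\sum_u p_\infty(u)^2\ \le\ \kappa+(1-\kappa)/N.$$
\end{theorem}

Theorems~\ref{th:main}--\ref{th:one} show that the smallest threshold leading to consensus on large well-connected networks is two, for every $F\ge2$. In the limit of a large population, the conclusion drawn in \cite{WDAN} is therefore incorrect. The last theorem indicates why this is hard to see numerically.

\begin{theorem}\label{th:small}
Let $q=2$, and fix $\alpha<1/2$ and $\delta\in(0,1)$. Assume that the rule has threshold $\theta\le\alpha F$ and that $N\le\kappa^{\delta-1}$. Then the expected fraction of individuals who ever interact tends to zero as $F\to\infty$, uniformly in the graph and the rule.
\end{theorem}

Here $\kappa$ is exponentially small in $F$, so consensus requires an exponentially large population. Our upper bound on the required size is far larger, and we make no attempt to close the gap. Theorem~\ref{th:main} also gives no information about large lattices with a fixed range. Some assumption on the conductance is needed, as shown at the end of Section~\ref{sec:complete}.

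Section~\ref{sec:coupling} couples the process with a system of kinetic equations. The four theorems are proved in the four sections that follow it.

\section{Coupling with a system of kinetic equations}\label{sec:coupling}

In Sections~\ref{sec:coupling}--\ref{sec:complete}, the letters $C$ and $c$ denote positive constants that depend only on $F$, $q$ and the rule, and may change from line to line. A {\bf trait} is a pair $(i,a)$, and its frequency is the fraction of individuals who have opinion $a$ on issue $i$. We begin with a standard fact; see \cite{L12,Bo} for the Axelrod model.

\begin{lemma}\label{lem:mart}
On any graph with $N$ vertices and from any configuration, the trait frequencies are martingales, the expected number of jumps is at most $FN^2/2$, and the expected absorption time is at most $CN^3$.
\end{lemma}

\begin{proof}
The transitions $(I,I')$ and $(I',I)$ in \eqref{eq:rule} have equal rates and opposite effects on the number of carriers of each trait. This gives the martingale property. It also shows that each jump increases the sum of the squares of these numbers by at least two on average. That sum never exceeds $FN^2$. Finally, the jump rate before absorption is at least $c/\Delta\ge c/N$.
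\end{proof}

We write $|\cdot|$ for the $\ell^1$ norm. Let $P(x,y):=\ind\{x\sim y\}/\Delta$, which is a symmetric substochastic matrix, and let $d_x:=\sum_yP(x,y)$. Taking singletons in the definition of $\Phi$ gives $\Phi\le d_x\le1$. Averages over vertices and over edges are denoted by
$$\av{f_x}:=\frac1N\sum_xf_x\qquad\hbox{and}\qquad\eav{f_{xy}}:=\frac1N\sum_{x,y}P(x,y)f_{xy}.$$
For a probability vector $\alpha$ on $\Gamma$, let $\Pi\alpha$ be the product of its $F$ marginals. The map $\Pi$ is $F$-Lipschitz. Let $\xi_x(t)\in\R^\Gamma$ be the point mass at $\eta_t(x)$, so that $p_t=\av{\xi_x(t)}$, and set
$$h_x(t):=\sum_yP(x,y)\,\xi_y(t),\qquad\pi_t:=\Pi p_t,\qquad W_t:=\av{|h_x(t)-d_x\pi_t|}.$$
Thus $W_t$ is small when most neighborhoods look like a sample from one and the same product measure. Our goal is to show that it stays small forever.

A {\bf move} is a triple $m=(u,v,I)$, where $I$ is a nonempty set of issues on which $u$ and $v$ differ. Its rate is $r_m:=r(H(u,v),\card I)$. We write $u',v'$ for the profiles obtained from $u,v$ by exchanging their coordinates in $I$. For $h\in\R^\Gamma$, define the matrix $Q(h)$, which is linear in $h$, by
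$$\alpha\,Q(h)f:=\sum_mr_m\,\alpha(u)\,h(v)\,(f(u')-f(u))$$
for row vectors $\alpha$ and column vectors $f$. When $h\ge0$, this is a Markov generator on $\Gamma$. By \eqref{eq:rule}, the process $\xi_x(t)-\int_0^t\xi_xQ(h_x)\,ds$ is a martingale.

The maps $m\mapsto(u',v',I)$ and $m\mapsto(v,u,I)$ are involutions that preserve $r_m$. The first one shows that every product measure $\nu$ is stationary for $Q(\nu)$, because $\nu(u)\nu(v)=\nu(u')\nu(v')$. Using both of them and the symmetry of $P$, we get, for any families $(\alpha_x)$ and $(f_x)$,
\begin{equation}\label{eq:sym}
\begin{split}
\av{\alpha_xQ((P\alpha)_x)f_x}=\frac14\sum_mr_m\,\big\langle\!\big\langle&\big(\alpha_x(u)\alpha_y(v)-\alpha_x(u')\alpha_y(v')\big)\\
&\times\big(f_x(u')+f_y(v')-f_x(u)-f_y(v)\big)\big\rangle\!\big\rangle.
\end{split}
\end{equation}

Assume now that the initial profiles are independent, with arbitrary laws; deterministic configurations are allowed. To each vertex we attach the random probability vector $\rho_x(t)$ defined by
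\begin{equation}\label{eq:rho}
\frac{d}{dt}\rho_x(t)=\rho_x(t)\,Q(h_x(t)),\qquad\rho_x(0)=\hbox{law of }\eta_0(x),
\end{equation}
and we put $\bar\rho:=\av{\rho_x}$. These equations are driven by the true process. We will show that $h$ is close to $P\rho$, so that they nearly form a closed system. The accuracy is measured by
$$\omega:=\Delta^{-1/20}\ \ge\ N^{-1/20}.$$
The first step is to see that there are few essentially different fields $h$. This follows from the sampling method of Maurey \cite{Pi}.

\begin{lemma}\label{lem:net}
For $\Delta$ large, the family $\{P\ind_S:S\subset V\}$ contains a subfamily $\mathcal N$ of size at most $\exp(\omega^{10}N)$ that is $\omega^4$-dense in it for the norm $\av{|\cdot|}$.
\end{lemma}

\begin{proof}
Form $S'$ by keeping each point of $S$ independently with probability $s:=\omega^{11}$. Then $s^{-1}P\ind_{S'}(x)$ has mean $P\ind_S(x)$ and variance at most $(s\Delta)^{-1}=\omega^9$. By Markov's inequality, some realization satisfies
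$$\card S'\le3sN\qquad\hbox{and}\qquad\av{|P\ind_S-s^{-1}P\ind_{S'}|}\le3\omega^{9/2}.$$
There are at most $(e/3s)^{3sN}\le\exp(\omega^{10}N)$ sets of this size. For each set $S'$ that occurs, keep one set $S$ that gives rise to it. The resulting family is $6\omega^{9/2}$-dense.
\end{proof}

\begin{lemma}\label{lem:coupling}
For $\Delta$ large, with probability at least $1-e^{-\sqrt N}$,
\begin{equation}\label{eq:close}
\av{|h_x(t)-(P\rho)_x(t)|}+|p_t-\bar\rho(t)|\le C\omega^2\qquad\hbox{for all }t\le1/\omega.
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,1/\omega]$ into $\lceil\omega^{-4}\rceil$ equal intervals, and call their endpoints grid times. Let $\mathcal G$ be the set of deterministic paths $g=(g_x(s))$, with $g_x(s)\in[0,1]^\Gamma$, that are constant on each interval and for which every function $x\mapsto g_x(s)(u)$ belongs to $\mathcal N$. A test function is a family $\phi_x=\psi(x)\ind_u$ with $u\in\Gamma$ and $\psi\in\mathcal N\cup\{1\}$. There are at most $\exp(C\omega^6N)$ triples $(g,t,\phi)$ made of a path in $\mathcal G$, a grid time and a test function.

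Fix such a triple, and solve backward in time
$$\frac d{ds}\phi_x(s)=-Q(g_x(s))\,\phi_x(s),\qquad\phi_x(t)=\phi_x.$$
The solution is deterministic. Its entries lie in $[0,1]$ because $Q(g_x(s))$ is a Markov generator. Differentiating $(\xi_x(s)-\rho_x(s))\phi_x(s)$ gives
\begin{equation}\label{eq:duhamel}
\av{(\xi_x(t)-\rho_x(t))\phi_x}=Z+\int_0^t\av{(\xi_x-\rho_x)\,Q(h_x-g_x)\,\phi_x(s)}\,ds,
\end{equation}
where $Z$ is the sum of $\av{(\xi_x(0)-\rho_x(0))\phi_x(0)}$ and of the compensated jumps of $\av{\xi_x(s)\phi_x(s)}$. The first term of $Z$ is an average of independent bounded centered variables. The jumps have size at most $2/N$ and total rate at most $CN$. Hence
$$\E e^{\lambda Z}\le\exp\big(C\lambda^2(1+t)/N\big)\qquad\hbox{for }|\lambda|\le N,$$
and therefore $\PP(|Z|>\omega^2)\le2\exp(-c\omega^5N)$. Also, by comparison with a Poisson variable, a given interval contains more than $C\omega^3N$ jumps with probability at most $\exp(-c\omega^3N)$. Since $\omega^5N\ge N^{3/4}$, a union bound shows that, with probability at least $1-e^{-\sqrt N}$, we have $|Z|\le\omega^2$ for all triples and at most $C\omega^3N$ jumps in every interval.

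On this event, Lemma~\ref{lem:net} provides a path $g\in\mathcal G$ with $\av{|h_x(s)-g_x(s)|}\le C\omega^3$ for all $s$. For this path, \eqref{eq:duhamel} yields
$$|\av{\psi(x)(\xi_x-\rho_x)(u)}|\le C\omega^2$$
at all grid times, for all $u$ and all $\psi\in\mathcal N\cup\{1\}$. By density, the same bound holds for every $\psi=P\ind_S$. The choice $\psi=1$ controls $p-\bar\rho$. If $S$ is the set where $(h-P\rho)(u)\ge0$, the symmetry of $P$ gives
$$\av{|(h-P\rho)_x(u)|}=\av{(P\ind_S-P\ind_{V\setminus S})(x)\,(\xi_x-\rho_x)(u)}\le C\omega^2.$$
This proves \eqref{eq:close} at grid times. Its left-hand side varies by at most $C\omega^3$ within each interval.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Throughout this section the rule is recombining. We show in turn that the entropy of $\rho$ almost increases, that it increases strictly unless $\rho$ is nearly a constant product measure, and that these two facts carry the smallness of $W$ from one time window to the next.

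For probability vectors $\alpha,\alpha'$, define
$$D(\alpha,\alpha'):=\max|\alpha(u)\alpha'(v)-\alpha(u')\alpha'(v')|,$$
where the maximum is over moves with $\card I=1$ and $H(u,v)\le2$. All these moves have a positive rate. The function $D$ is symmetric and Lipschitz. Set
$$\cD(t):=\eav{D(\rho_x(t),\rho_y(t))},\qquad\pi_*:=\Pi\bar\rho(0),\qquad\cR(t):=\av{|\rho_x(t)-\pi_*|}.$$

\begin{lemma}\label{lem:entropy}
Let $\Delta$ be large. On the event \eqref{eq:close}, for all $0\le s\le t\le1/\omega$,
\begin{itemize}
\item[(a)] $|\Pi\bar\rho(t)-\pi_*|+|\pi_t-\pi_*|\le C\omega$ and $W_t\le\cR(t)+C\omega$;
\item[(b)] $\cR(t)\le C\,(\cR(s)+\omega)^{1/4}$;
\item[(c)] $\int_0^{1/\omega}\cD^2\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:sym} vanishes when every $f_x$ is the indicator of the same trait. By \eqref{eq:rho} and \eqref{eq:close}, the marginals of $\bar\rho$ therefore move at speed at most $C\omega^2$. Together with \eqref{eq:close}, this gives the first part of (a). The second part follows from
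$$h_x-d_x\pi_t=(h-P\rho)_x+\sum_yP(x,y)(\rho_y-\pi_*)+d_x(\pi_*-\pi_t).$$

Write $\Ent\alpha:=-\sum_u\alpha(u)\log\alpha(u)$. This function is H\"older continuous with exponent $1/2$ on $[0,2]^\Gamma$. To avoid the singularity of the logarithm, put $\tilde\rho_x(u):=\rho_x(u)+\omega^2$. The total mass of $\tilde\rho_x$ is constant, so
$$\frac d{dt}\av{\Ent\tilde\rho_x}=-\av{\rho_xQ(h_x)\log\tilde\rho_x}\ge-\av{\tilde\rho_xQ((P\tilde\rho)_x)\log\tilde\rho_x}-C\omega^2\log(1/\omega).$$
Apply \eqref{eq:sym} with $\alpha_x=\tilde\rho_x$ and $f_x=-\log\tilde\rho_x$. Each term has the form $(z-z')\log(z/z')$ with $z,z'\in(0,4]$, and is thus at least $(z-z')^2/4$. We keep only the moves that appear in $D$, replace $\tilde\rho$ by $\rho$ at a cost $C\omega^2$, and use the Cauchy--Schwarz inequality. The derivative is then at least $c\,\cD^2-C\omega^2\log(1/\omega)$. Integrating,
\begin{equation}\label{eq:H}
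\av{\Ent\rho_x(t)}-\av{\Ent\rho_x(s)}\ \ge\ c\int_s^t\cD^2-C\omega^{1/2}.
\end{equation}
The entropy is bounded, so (c) follows.

The logarithm of a product measure is a sum of functions of one coordinate. Hence the average relative entropy of $\rho_x$ with respect to $\Pi\bar\rho$ equals $\Ent\Pi\bar\rho-\av{\Ent\rho_x}$. Pinsker's inequality, (a) and \eqref{eq:H} now give
\begin{align*}
\tfrac12\av{|\rho_x(t)-\Pi\bar\rho(t)|}^2&\le\Ent\Pi\bar\rho(t)-\av{\Ent\rho_x(t)}\\
&\le\Ent\pi_*-\av{\Ent\rho_x(s)}+C\omega^{1/2}\ \le\ C\cR(s)^{1/2}+C\omega^{1/2}.
\end{align*}
Using (a) once more proves (b).
\end{proof}

The quantity $\cD$ also vanishes when the population is split into incompatible camps, so it cannot control $\cR$ in general. It does so near a product measure, up to the mass of the rare traits. A {\bf face} is a nonempty set of the form $A=A_1\times\cdots\times A_F\subset\Gamma$.

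\begin{lemma}\label{lem:rigid}
Let $A$ be a face, and let $\pi$ be a probability vector with $\pi\ge\beta>0$ on $A$. If the probability vectors $(\rho_x)$ satisfy $\av{|\rho_x-\pi|}\le\beta/10$, then
$$\av{|\rho_x-\Pi\bar\rho|}\le C\beta^{-5}\Phi^{-2}\,\mathcal E,\qquad\hbox{where}\quad\mathcal E:=\eav{D(\rho_x,\rho_y)}+\bar\rho(A^c).$$
\end{lemma}

\begin{proof}
Let $\alpha$ be a probability vector with $|\alpha-\pi|\le\beta/2$, so that $\alpha\ge\beta/2$ on $A$. We claim that, for every probability vector $\alpha'$,
\begin{align}
|\alpha-\alpha'|&\le C\beta^{-2}\big(D(\alpha,\alpha')+\alpha(A^c)+\alpha'(A^c)\big),\label{eq:one}\\
|\alpha-\Pi\alpha|&\le C\beta^{-2}\big(D(\alpha,\alpha)+\alpha(A^c)\big).\label{eq:two}
\end{align}
If $H(u,v)=1$, then $(u',v')=(v,u)$. So the ratio $\alpha'/\alpha$ changes by at most $4\beta^{-2}D(\alpha,\alpha')$ between adjacent points of $A$. Throughout $A$, it is thus within $4F\beta^{-2}D(\alpha,\alpha')$ of its weighted mean $\alpha'(A)/\alpha(A)$. This gives \eqref{eq:one}.

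Next, consider the increment of $\log\alpha$ caused by changing one coordinate within $A$. The moves with $H(u,v)=2$ show that this increment varies by at most $4\beta^{-2}D(\alpha,\alpha)$ when one other coordinate is altered. Changing coordinates one at a time from a base point, we see that $\log\alpha$ is within $4F^2\beta^{-2}D(\alpha,\alpha)$ of a sum of one-coordinate functions on $A$. After normalization, this yields a product measure $\nu$ with
$$|\alpha-\nu|\le C\beta^{-2}D(\alpha,\alpha)+2\alpha(A^c).$$
Since $|\Pi\alpha-\nu|\le F|\alpha-\nu|$, we obtain \eqref{eq:two}.

We now pass from edges to the whole graph. Applying the definition of $\Phi$ to the level sets of a function $f:V\to\R$, above and below a median $m_f$, gives
\begin{equation}\label{eq:cheeger}
\av{|f_x-m_f|}\le\Phi^{-1}\eav{|f_x-f_y|}.
\end{equation}
Inequality \eqref{eq:one} is only available near $\pi$, so we truncate. Let $\chi(\alpha)$ be equal to one for $|\alpha-\pi|\le\beta/4$, equal to zero for $|\alpha-\pi|\ge\beta/2$, and linear in $|\alpha-\pi|$ in between. The map
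$$\Psi(\alpha):=\big(\chi(\alpha),\ \chi(\alpha)(\alpha-\pi)\big)$$
is $(C/\beta)$-Lipschitz. For any $x,y$, either $\Psi(\rho_x)=\Psi(\rho_y)=0$, or \eqref{eq:one} applies to $\rho_x,\rho_y$ in some order. Hence
$$\eav{|\Psi(\rho_x)-\Psi(\rho_y)|}\le C\beta^{-3}\mathcal E.$$
By Markov's inequality, $\chi(\rho_x)=1$ for at least three fifths of the vertices, so the median of $\chi(\rho_x)$ is one. Let $w$ be the vector of medians of the other coordinates of $\Psi(\rho_x)$. We have $|\rho_x-\pi-w|\le2|\Psi(\rho_x)-(1,w)|$, so \eqref{eq:cheeger} gives
\begin{equation}\label{eq:flat}
\av{|\rho_x-\bar\rho|}\le2\av{|\rho_x-\pi-w|}\le C\beta^{-3}\Phi^{-1}\mathcal E.
\end{equation}
Finally, $\eav{1}\ge\Phi$ and $D$ is Lipschitz, so
$$\Phi\,D(\bar\rho,\bar\rho)\le\eav{D(\rho_x,\rho_y)}+C\av{|\rho_x-\bar\rho|}\le C\beta^{-3}\Phi^{-1}\mathcal E.$$
The lemma follows from \eqref{eq:flat} and from \eqref{eq:two} with $\alpha=\bar\rho$.
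\end{proof}

We can now propagate the smallness of $W$. Fix
$$T:=1/(2\omega),\qquad J:=F^2+5F+2,\qquad K:=4J+5F+3,$$
and call a configuration {\bf $b$-separated} if no trait has its frequency in $(b^K,b)$.

\begin{lemma}\label{lem:step}
There exists a constant $b_*\in(0,1)$ with the following property. If
$$\omega^{1/(2K)}\le b\le\min(b_*,\Phi)$$
and the process starts from a $b$-separated configuration, then
$$\PP\Big(\sup_{0\le t\le T}W_t\le b^J\ \hbox{ and }\sup_{T\le t\le2T}W_t>b^J\Big)\le e^{-\sqrt N}.$$
\end{lemma}

\begin{proof}
We take $b_*$ small enough for all the estimates below; this also forces $\Delta$ to be large. By Lemma~\ref{lem:coupling}, we may assume that \eqref{eq:close} holds and that $W_t\le b^J$ on $[0,T]$. Here $\rho_x(0)=\xi_x(0)$ and $\pi_*=\pi_0$.

Let $A$ be the face formed by the traits whose initial frequency is at least $b$, and let $\nu:=\pi_0(\cdot\mid A)$, which is a product measure. Then
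$$\nu\ge\pi_0\ge b^F\ \hbox{ on }A,\qquad p_0(A^c)+|\nu-\pi_0|\le Cb^K.$$

\noindent{\bf Loss of memory} --
The vectors $\rho_x$ start as point masses, far from $\pi_0$. We use the first window to bring them close to it. The chain with generator $Q(\nu)$ stays in $A$, has stationary law $\nu$ and bounded rates, and jumps between adjacent points of $A$ at rate at least $cb^F$. Its transition probabilities within $A$ at time one are therefore at least $cb^{F^2}$. Let $t_0:=b^{-F^2-2}\le T/2$. Since $d_x\ge b$, Doeblin's estimate gives
$$|\xi_x(0)\,e^{t_0d_xQ(\nu)}-\nu|\le2e^{-c/b}\qquad\hbox{whenever }\eta_0(x)\in A.$$
For $t\le t_0$, Lemma~\ref{lem:entropy}(a) gives
$$\av{|h_x(t)-d_x\nu|}\le W_t+|\pi_t-\pi_0|+|\pi_0-\nu|\le Cb^J.$$
Markov semigroups are contractions in $\ell^1$, so Duhamel's formula applied to \eqref{eq:rho} yields
$$\av{|\rho_x(t_0)-\xi_x(0)\,e^{t_0d_xQ(\nu)}|}\le Ct_0\,b^J=Cb^{5F}.$$
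Altogether $\cR(t_0)\le Cb^{5F}$. By Lemma~\ref{lem:entropy}(b),
\begin{equation}\label{eq:basin}
\cR(t)\le Cb^{5F/4}\le b^F/10\qquad\hbox{for all }t\in[t_0,2T].
\end{equation}

\noindent{\bf Contraction} --
By Lemma~\ref{lem:entropy}(c), there is a time $s\in[T/2,T]$ with $\cD(s)\le C\omega^{1/2}\le Cb^K$. Summing the marginals of the rare traits and using Lemma~\ref{lem:entropy}(a), we also get $\bar\rho(s)(A^c)\le Cb^K$. By \eqref{eq:basin}, Lemma~\ref{lem:rigid} applies at time $s$ with $\pi=\pi_0$ and $\beta=b^F$. Since $\Phi\ge b$, it gives
$$\cR(s)\le Cb^{K-5F-2}+C\omega\le Cb^{4J+1}.$$
Parts (a) and (b) of Lemma~\ref{lem:entropy} then show that $W_t\le Cb^{J+1/4}\le b^J$ on $[T,2T]$.
\end{proof}

It remains to find, in each window, a scale $b$ at which the configuration is separated. The next lemma contains Theorem~\ref{th:main}.

\begin{lemma}\label{lem:all}
There exist $C,c>0$ such that, with probability at least $1-C\Phi^{-1}\Delta^{-c}$,
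$$\sup_{t\ge0}W_t\le\Delta^{-c}\qquad\hbox{and}\qquad M\ge1-\Delta^{-c}.$$
\end{lemma}

\begin{proof}
Let $n:=Fq$ be the number of traits. Define increasing scales $b_0,\ldots,b_n$ by
$$b_0:=\omega^{1/(2K)}\qquad\hbox{and}\qquad b_{k+1}:=b_k^{1/(2K)}.$$
We prove the lemma with the exponent $c$ for which $b_n=\Delta^{-c}$. We are free to decrease $b_*$. We may also assume that $b_n\le\min(b_*,\Phi)$, since otherwise $\Phi^{-1}b_n\ge b_*$ and there is nothing to prove.

We keep a list of discarded traits, which is initially empty and is updated at the times $jT$, $j\ge0$. As long as some unlisted trait has frequency less than $b_k$, where $k$ is the current length of the list, we append one such trait. Let $k_j$ be the length after the update at time $jT$. Consider the following four events.
\begin{enumerate}
\item For each $k$, the trait listed in position $k+1$, if any, never exceeds the frequency $b_k^{1/2}=b_{k+1}^K$ after being listed. By the maximal inequality for nonnegative martingales, this fails with probability at most $\sum_{k<n}b_k^{1/2}\le nb_n$. On this event, $\eta_{jT}$ is $b_{k_j}$-separated for every $j$.
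\item We have $W_t\le b_0^J$ on $[0,T]$. For the uniform initial law, $\cR(0)=0$. Lemmas~\ref{lem:coupling} and~\ref{lem:entropy} then give $W_t\le C\omega^{1/4}\le\omega^{1/8}\le b_0^J$, except with probability $e^{-\sqrt N}$.
\item There is no $j\le N^4$ for which $\eta_{jT}$ is $b_{k_j}$-separated and the event of Lemma~\ref{lem:step}, with $b=b_{k_j}$, occurs for the process restarted at time $jT$. By the Markov property, this fails with probability at most $(N^4+1)e^{-\sqrt N}$.
\item The process is absorbed by time $N^4T$. By Lemma~\ref{lem:mart}, this fails with probability at most $C/N$.
\end{enumerate}
Since $1/N\le b_n$, all four events occur with probability at least $1-Cb_n$. Assume that they do. The sequence $b_{k_j}$ is nondecreasing, so induction on $j$ gives $W_t\le b_{k_j}^J$ on $[jT,(j+2)T]$ for all $j\le N^4$. Hence $W_t\le b_n$ at all times. Moreover, the final configuration is $b$-separated and satisfies $W_\infty\le b^J$, for some $b\le b_n$.

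Let $A$ be the face of the traits with final frequency at least $b$, so that $p_\infty(A)\ge1-nb^K$. Suppose that $A$ has more than one element. For each $x$ with $\eta_\infty(x)\in A$, choose $v\in A$ at distance one from $\eta_\infty(x)$. The configuration is absorbing, so no neighbor of $x$ has profile $v$. Thus
$$|h_x-d_x\pi_\infty|\ge d_x\pi_\infty(v)\ge b^{F+1}.$$
It follows that $W_\infty\ge b^{F+1}(1-nb^K)>b^J$, a contradiction. So $A$ is a single profile, and $M\ge1-nb^K\ge1-b_n$.
\end{proof}

\section{Proof of Theorem~\ref{th:complete}}\label{sec:complete}

A dissenter can only be cut off from the majority if it carries several rare traits. We rule this out by showing that traits die out one at a time.

On the complete graph, $\Phi\ge1/2$, $d_x=1$ and $|h_x-p|\le2/(N-1)$. By Lemma~\ref{lem:all}, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:zeta}
\zeta:=\inf\{t:|p_t-\pi_t|>N^{-c_1}\}\qquad\hbox{satisfies}\qquad\PP(\zeta=\infty)\to1.
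\end{equation}

We first describe the trait frequencies before time $\zeta$. They are martingales with jumps of size at most $1/N$. Their instantaneous covariance matrix is $\Sigma(p_t)/(N-1)$, where the entries of $\Sigma$ are quadratic polynomials that do not depend on $N$.

Suppose that $p$ is a product measure. The entry of $\Sigma(p)$ for traits on two different issues $i$ and $j$ is then zero, because exchanging the $i$th opinions of an interacting pair preserves its weight and reverses the sign of its contribution. The block for issue $i$, whose trait frequencies we call $m_a$, is
$$\big(s_i\,(m_a\ind\{a=a'\}-m_am_{a'})\big)_{a,a'}\qquad\hbox{with}\qquad2r(1,1)\,q^{1-F}\le s_i\le C.$$
The lower bound holds because two independent profiles with law $p$ agree on all the other issues with probability at least $q^{1-F}$.

Now fix $\ep'>0$. By continuity of $\Sigma$, the following holds for $N$ large and $t<\zeta$. The diagonal entry of a trait with frequency in $[\ep',1-\ep']$ is at least $c\ep'$. For two distinct traits with frequencies $X,Y\ge\ep'$ and $X+Y\le1/2$, the corresponding $2\times2$ submatrix $\Sigma'$ satisfies
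\begin{equation}\label{eq:elliptic}
c\,\mathrm{diag}(X,Y)\le\Sigma'\le C\,\mathrm{diag}(X,Y)
\end{equation}
in the sense of quadratic forms. The constants $c$ and $C$ do not depend on $\ep'$.

Call a configuration {\bf $\ep$-balanced} if every trait that is present has frequency at least $\ep$.

\begin{lemma}\label{lem:extinct}
For all $\ep_0,\delta>0$, there exist $\ep>0$ and $B<\infty$ such that the following holds for $N$ large. Start from an $\ep_0$-balanced configuration that is not unanimous. With probability at least $1-\delta$, either $\zeta\le BN$, or by time $BN$ the process visits an $\ep$-balanced configuration with fewer traits.
\end{lemma}

\begin{proof}
We only consider the traits that are initially present. We will choose $\ep$ small, and then $\ep'$ much smaller. Let $\sigma$ be the minimum of $\zeta$ and the first time some trait has frequency at most $\ep'$. Before $\sigma$, a trait on a disputed issue has frequency in $[\ep',1-\ep']$, so its variance grows at rate at least $c\ep'/N$. Hence, from any configuration, the expected time remaining until $\sigma$ is at most $CN/\ep'$.

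\medskip
\noindent{\bf Only one trait becomes rare} --
Let $X,Y$ be the frequencies of two traits, and fix $s\le1/11$. Suppose that, at some time before $\sigma$, we have $X\le Y$ and $s-1/N<Y\le s$. We claim that, with probability at least $c_2>0$, the time $\sigma$ occurs before $(x,y):=(X/s,Y/s)$ leaves the region
$$U:=\{x<4,\ |y-1|<1/2\}.$$
Here $N$ is large, and $c_2$ depends on neither $s$ nor $\ep'$.

To prove the claim, we use the barrier function
$$f(x,y):=e^{-\lambda\sqrt x}\,g(y)^k,\qquad g(y):=\max\big(0,\,1-4(y-1)^2\big).$$
For $k\ge4$, it has bounded third derivatives away from $x=0$. In $U$, the function $\varphi:=\log f$ satisfies $\varphi_{xy}=0$, $\varphi_{xx}\ge0$, and
$$x\varphi_x^2=\frac{\lambda^2}4,\qquad\varphi_y^2=\frac{16k^2(1-g)}{g^2},\qquad-\varphi_{yy}=\frac{16k(1-g)}{g^2}+\frac{8k}g.$$
By \eqref{eq:elliptic}, in $U$ and before time $\sigma$,
$$\frac{\mathrm{tr}(\Sigma'\,\nabla^2f)}{sf}\ \ge\ \frac{c\lambda^2}4+16k\,(ck-C)\,\frac{1-g}{g^2}-\frac{8Ck}g.$$
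Choose $k\ge4$ with $ck>C$. The sum of the last two terms is then bounded below over $g\in(0,1]$, so we can choose $\lambda>0$ to make the right-hand side nonnegative.

By Taylor's formula, the drift of $f$ is at least $-O(N^{-2})$ until time $\sigma$ or the exit from $U$, whichever comes first. This takes an expected time $O(N)$. The expected value of $f$ at that time is therefore at least $e^{-\lambda}-o(1)$. Since $f\le1$ everywhere and $f\le e^{-2\lambda}$ outside $U$, the claim follows with $c_2:=(e^{-\lambda}-e^{-2\lambda})/2$.

Apply the claim at the first time $\max(X,Y)\le s_l:=2^{-l}\min(\ep_0,1/11)$, for $l=1,2,\ldots$, exchanging $X$ and $Y$ if needed. For fixed $l$ and $N$ large, the probability that $\max(X,Y)$ reaches $s_{l+1}$ by time $\sigma$ is at most $(1-c_2)^l$. Summing over pairs of traits, we can choose $\ep$, independently of $\ep'$, so that the following holds with probability at least $1-\delta/3$: at time $\sigma$, at most one trait has frequency less than $2\ep$.

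\medskip
\noindent{\bf The rare trait dies out} --
Suppose that this event occurs and that $\sigma<\zeta$. Let $n_t$ be the number of carriers of the rare trait, so that $n_\sigma\le\ep'N$. Let $\sigma'$ be the first later time at which $n_t=0$, or another trait falls below $\ep$, or $\zeta$ occurs.

Before $\sigma'$, each carrier is at distance one from a profile without the rare trait whose frequency is at least $\ep^F-N^{-c_1}\ge\ep^F/2$. Thus $n_t$ jumps up and down by one at equal rates, which are at least $c\ep^Fn_t$. Because
$$\sqrt{n+1}+\sqrt{n-1}-2\sqrt n\le-\tfrac14n^{-3/2},$$
the drift of $\sqrt{n_t}$ is at most $-c\ep^FN^{-1/2}$. The conditional expectation of $\sigma'-\sigma$ is therefore at most $C\ep^{-F}\sqrt{\ep'}\,N$.

The variance of every frequency grows at rate at most $C/N$. By Chebyshev's inequality, some other trait has lost more than $\ep$ at time $\sigma'$ with probability at most $C\ep^{-F-2}\sqrt{\ep'}$. We choose $\ep'$ to make this less than $\delta/3$. Finally, by Markov's inequality, for $B$ large the two stages last more than $BN$ with probability less than $\delta/3$.
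\end{proof}

The initial configuration is $(1/2q)$-balanced with probability tending to one. Applying Lemma~\ref{lem:extinct} at most $Fq$ times, with the strong Markov property and \eqref{eq:zeta}, proves Theorem~\ref{th:complete}.

\medskip
It also follows that the conductance cannot be removed from Theorem~\ref{th:main}, as soon as some pair of profiles is unable to interact. Join two complete graphs with $\Delta$ vertices each by a single edge. For $B$ large, with probability bounded away from zero, this edge is idle up to time $B\Delta$ and both halves have become unanimous by then. Their profiles are independent and uniform, so they are incompatible with positive probability. In that case $M=1/2$.

\section{Proof of Theorem~\ref{th:one}}\label{sec:one}

With threshold one, every jump transfers one individual between two profiles at distance one, and the opposite transfer along the same edge has the same rate. If $H(u,w)\ge2$, no jump changes both $p_t(u)$ and $p_t(w)$. Hence $p_t(u)\,p_t(w)$ is a bounded martingale, whatever the graph. It follows that
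$$\E\sum_up_\infty(u)^2\le1-\sum_{H(u,w)\ge2}\E\,p_\infty(u)p_\infty(w)=\sum_{H(u,w)\le1}\E\,p_0(u)p_0(w)=\frac1N+\Big(1-\frac1N\Big)\kappa.$$
Since $M^2\le\sum_up_\infty(u)^2$, the theorem follows.

\section{Proof of Theorem~\ref{th:small}}\label{sec:small}

Orient the edges arbitrarily. Construct the process from independent Poisson clocks, one for each edge and each triple $(j,I,I')$, with the rates given in \eqref{eq:rule}. A clock acts only if the two endpoints disagree on exactly $j$ issues, including all those in $I\cup I'$.

For $S\subset V$, let $\eta^S$ be the process on $S$ that uses only the initial profiles in $S$ and the clocks of the edges inside $S$. Call $S$ {\bf linked} if the edges along which $\eta^S$ ever jumps connect $S$. Let $a_k$ be the supremum of the probability of this event over all sets of size $k$, all graphs and all rules with threshold $\theta$.

\begin{lemma}\label{lem:linked}
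For each $k$, there exists $C_k$ such that $a_k\le F^{C_k}\kappa^{k-1}$ for all large $F$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $a_1=1$. Let $O_S$ be the set of profiles that ever appear in $\eta^S$, and let
$$Y_S:=\ind\{S\hbox{ is linked}\}\,\card O_S.$$
If $\card S=k$, then Lemma~\ref{lem:mart} and the Markov property show that $\eta^S$ makes more than $jFk^2$ jumps with probability at most $2^{-j}$. Each jump creates at most two new profiles. Since $\kappa\ge2^{-F}$, for $F$ large we get
\begin{equation}\label{eq:Y}
\E Y_S\le F^3a_k+e^{-c_kF^2}\le F^3a_k+\kappa^k,
\end{equation}
where $c_k>0$ depends only on $k$.

Suppose that $S$ is linked and $k\ge2$. Just before the jump that connects $S$, there are two components $S_1$ and $S_2$ that have never interacted. Both are linked, and some element of $O_{S_1}$ is within distance $\theta$ of some element of $O_{S_2}$.

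The processes $\eta^{S_1}$ and $\eta^{S_2}$ are independent. Adding a common vector modulo two to all the profiles of $\eta^{S_2}$ preserves its law and does not change $Y_{S_2}$. Averaging over this vector gives
$$\PP(S\hbox{ is linked})\le\sum_{S_1,S_2}\kappa\;\E Y_{S_1}\,\E Y_{S_2},$$
where the sum is over the partitions of $S$ into two nonempty sets. Together with \eqref{eq:Y}, this completes the induction.
\end{proof}

In the process on $G$, consider the graph formed by the edges used up to a given time. Each of its components $S$ has evolved as $\eta^S$ up to that time, so it is linked. Fix an integer $m>2/\delta$. Components merge two at a time. So, as in the argument of Aizenman and Lebowitz \cite{AL}, a component with more than $m$ vertices can only appear if one with size in $(m,2m]$ does.

By Lemma~\ref{lem:linked} and the bound $N\kappa\le\kappa^\delta$, the expected fraction of individuals who ever interact is at most
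$$\sum_{k=2}^mN^{k-1}a_k+\sum_{k=m+1}^{2m}N^ka_k\ \le\ F^{C(\delta)}\big(N\kappa+N(N\kappa)^m\big)\ \le\ 2F^{C(\delta)}\kappa^\delta.$$
Hoeffding's inequality gives $\kappa\le\exp(-2(1/2-\alpha)^2F)$, so this tends to zero, and Theorem~\ref{th:small} is proved.

\end{document}
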